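\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newcommand{\ci}{c_\infty}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{Sharp Asymptotics for the Density of Graphs\\ Excluding Disjoint Complete Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ci(lK_r)$ be the limit, as $n\to\infty$, of the largest ratio of edges to vertices in an $n$-vertex graph without $l$ disjoint $K_r$ minors. Kapadia, Norin and Qian proved that the least $l$ for which $\ci(lK_r)=l(r-1)-1$ has order $\log r/\log\log r$. We show that it equals
$$\frac{\log r}{2\left(\log\log r-\log\log\log r+\log\log\log\log r+1+o(1)\right)}.$$
We also determine the difference $\ci(lK_r)-(l(r-1)-1)$ asymptotically for all smaller $l$ outside a narrow window at this threshold. In particular,
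$$\ci(lK_r)=(1+o(1))\frac{r-1}{2}\left(l+\sqrt{l^2+4\lambda^2\log r}\right)$$
as $l+r\to\infty$, where $\lambda=0.319\ldots$ is Thomason's constant. These results answer two questions of Kapadia, Norin and Qian.
\end{abstract}

\section{Introduction}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph $G$, and call $e(G)/v(G)$ its \emph{density}. The \emph{extremal function} $c(H)$ is the supremum of the densities of graphs with no $H$ minor. Kostochka~\cite{Kos84} and Thomason~\cite{Tho84} found the order of magnitude of $c(K_r)$, and Thomason~\cite{Tho01} later proved that
\begin{equation}\label{e:Thomason}
c(K_r)=(\lambda+o(1))r\sqrt{\log r},\qquad\text{where}\quad \lambda=\max_{\alpha>0}\frac{1-e^{-\alpha}}{2\sqrt\alpha}=0.319\ldots.
\end{equation}

When $H$ is disconnected, large $H$-minor-free graphs can be much sparser than small ones. Their density is measured by the \emph{asymptotic extremal function} $\ci(H)$, the limit as $n\to\infty$ of the largest density of an $H$-minor-free graph on $n$ vertices. This paper concerns $\ci(lK_r)$, where $r\geq2$ and $lK_r$ consists of $l$ disjoint copies of $K_r$. Joining a clique on $l(r-1)-1$ vertices to a large independent set shows that
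\begin{equation}\label{e:trivial}
\ci(lK_r)\geq l(r-1)-1.
\end{equation}
Thomason described the two ends of the range of $l$.

\begin{thm}[Thomason~\cite{Tho08}]\label{t:Thomason}
If $l$ is fixed and $r\to\infty$, then $\ci(lK_r)=(1+o(1))c(K_r)$. If $l\geq20c(K_r)$, then equality holds in \eqref{e:trivial}.
\end{thm}

Kapadia, Norin and Qian~\cite[Theorem 1.2]{KNQ} proved a general inequality which gives
\begin{equation}\label{e:step}
\ci((l+1)K_r)\leq\ci(lK_r)+r-1.
\end{equation}
Hence there is a threshold $l_0(r)$ such that equality holds in \eqref{e:trivial} exactly when $l\geq l_0(r)$. Thomason had suggested that $l_0(r)$ has order $\sqrt{\log r}$. The true order was found in~\cite{KNQ}, along with estimates below the threshold. To our knowledge these are the best previous bounds.

\begin{thm}[Kapadia, Norin and Qian~\cite{KNQ}]\label{t:KNQ}
We have $l_0(r)=\Theta(\log r/\log\log r)$. Moreover, there is a constant $C$ such that if $l=\omega(\sqrt{\log r})$ and $l=o(\log r/\log\log r)$, then
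$$\left(\frac{\lambda^2}4-o(1)\right)\frac{r\log r}{l}\leq\ci(lK_r)-lr\leq C\,\frac{r\log r}{l}.$$
\end{thm}

Our main result makes both parts of Theorem~\ref{t:KNQ} sharp, and extends the second part down to $l=1$ and almost up to the threshold. For large $r$ let
$$l^*=l^*(r)=\frac{\log r}{2(\log\log r-\log\log\log r+\log\log\log\log r+1)}.$$
For $0\leq\sigma<1$ and $1\leq l<l^*$ define
$$\Phi(\sigma)=\max_{0<p<1}\frac{p(p-\sigma)}{\log\frac1{1-p}},\qquad
F(l,r)=\frac r2\left(\sqrt{l^2+\Phi(l/l^*)\log r}-l\right).$$
The function $\Phi$ is positive, and $\Phi(0)=4\lambda^2$.

\begin{thm}\label{t:main}
For every $\eps>0$ the following holds for all sufficiently large $r$.
\begin{description}
\item[a)] If $1\leq l\leq\left(1-\frac{\eps}{\log\log r}\right)l^*$, then
$$(1-\eps)F(l,r)\leq\ci(lK_r)-\bigl(l(r-1)-1\bigr)\leq(1+\eps)F(l,r).$$
\item[b)] If $l\geq\left(1+\frac{\eps}{\log\log r}\right)l^*$, then $\ci(lK_r)=l(r-1)-1$.
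\end{description}
\end{thm}

In particular $l_0(r)=(1/2+o(1))\log r/\log\log r$. The theorem immediately gives three further terms.

\begin{cor}\label{c:threshold}
As $r\to\infty$,
$$l_0(r)=\frac{\log r}{2\left(\log\log r-\log\log\log r+\log\log\log\log r+1+o(1)\right)}.$$
\end{cor}

Kapadia, Norin and Qian~\cite[Questions 8.2 and 8.3]{KNQ} asked for an asymptotic formula for $\ci(lK_r)$ valid whenever $l+r\to\infty$, and for the correct constant in the second part of Theorem~\ref{t:KNQ}. The next corollary answers both questions. They expected their constant $\lambda^2/4$ to be the right one, but the answer is four times larger.

\begin{cor}\label{c:questions}$\:$
\begin{description}
\item[a)] If $r\geq2$ and $l+r\to\infty$, then
$$\ci(lK_r)=(1+o(1))\frac{r-1}2\left(l+\sqrt{l^2+4\lambda^2\log r}\right).$$
\item[b)] If $l=\omega(\sqrt{\log r})$ and $l=o(\log r/\log\log r)$, then
$$\ci(lK_r)=lr+(\lambda^2+o(1))\frac{r\log r}l.$$
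\end{description}
\end{cor}

As in~\cite{KNQ}, a lemma of Eppstein~\cite{Epp10} reduces the problem to graphs formed by gluing many copies of one graph along a clique $S$. For the lower bound we use the random construction of~\cite{KNQ}, with a sharper analysis and different parameters.

Most of the work is in the upper bound. The argument of~\cite{KNQ} passes to a dense minor and loses a constant factor in doing so. We avoid this loss by weighting each vertex according to its number of neighbors in $S$, and running Mader's minimality argument~\cite{Mad68} with these weights. We then choose the bags of the minors at random and connect them afterwards. This strategy is due to Thomason~\cite{Tho01}. With bags of two sizes it was used by Myers and Thomason~\cite{MT05} and by Wales~\cite{Wal21} to obtain sharp bounds for complete bipartite minors. In our setting the edges to $S$ also supply adjacencies between bags. Their contribution accounts for the dependence of $\Phi$ on $\sigma$ and for the location of the threshold.

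Section~\ref{s:prelim} contains notation and the results that we quote. The lower bound is proved in Section~\ref{s:lower}. Section~\ref{s:tools} develops tools for choosing and connecting bags, and Section~\ref{s:weights} applies them to weighted minors. Theorem~\ref{t:main} and Corollary~\ref{c:questions} are proved in Section~\ref{s:main}. Section~\ref{s:conclude} describes what remains open.

\section{Blades and other preliminaries}\label{s:prelim}

Logarithms are natural, and $x_+=\max\{x,0\}$. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. A \emph{model} of $H$ in $G$ assigns disjoint connected sets, called \emph{bags}, to the vertices of $H$ so that adjacent vertices receive adjacent bags. We write $N(Y)$ for the set of all vertices with a neighbor in $Y$. For a nonempty vertex set $U$ and a vertex $v$, let
$$\delta_U(v)=\frac{|U\sm N(v)|}{|U|}.$$

We use two standard results on connectivity.

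\begin{thm}[Mader~\cite{Mad72}]\label{t:Mader}
For every positive integer $k$, every graph of average degree at least $4k$ has a $(k+1)$-connected subgraph.
\end{thm}

\begin{thm}[Thomas and Wollan~\cite{TW05}]\label{t:linked}
In a $10k$-connected graph, any collection of at most $k$ disjoint pairs of vertices can be joined by disjoint paths.
\end{thm}

In Theorem~\ref{t:linked} we may allow the two vertices of a pair to coincide, since such a vertex can be deleted before the other pairs are joined.

Our terminology for blades is adapted from~\cite{Epp10,KNQ}. A \emph{blade} is a pair $(G,S)$ in which $S\subsetneq V(G)$ is a clique. We always write $A=V(G)\sm S$. A \emph{fan} of the blade consists of several copies of $G$ identified along $S$. As the number of copies grows, the density of the fan tends to $(e(G)-e(G[S]))/|A|$, which is called the \emph{density} of the blade.

Given $r$, a set $T\subseteq S$ is \emph{sufficient} if $G[A\cup T]$ has a $K_r$ minor. The blade is \emph{$l$-free} if there are no pairwise disjoint sufficient sets $T_1,\ldots,T_l$. Here the empty set may be repeated.

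\begin{lem}[Eppstein~\cite{Epp10}; Kapadia, Norin and Qian~\cite{KNQ}]\label{l:blade}$\:$
\begin{description}
\item[a)] Every $l$-free blade has density at most $\ci(lK_r)$.
\item[b)] If $D<\ci(lK_r)$, then there is an $l$-free blade $(G,S)$ of density greater than $D$ in which every $(r-1)$-subset of $S$ is sufficient.
\end{description}
\end{lem}

\begin{proof}
Suppose that a model of $K_r$ in a fan meets $S$ in $T$. It then lies in a clique-sum of copies of $G[A\cup T]$, so $T$ is sufficient. Conversely, disjoint sufficient sets give disjoint models in different copies of $G$. Thus a blade is $l$-free if and only if its fans have no $lK_r$ minor. This proves a).

Eppstein's lemma, as stated in~\cite[Lemma 2.1]{KNQ}, provides such a blade of density greater than $D$ in which $G[A]$ is connected and every vertex of $S$ has a neighbor in $A$. Contracting $A$ to a vertex proves b).
\end{proof}

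The following notation is used throughout:
\begin{gather*}
L=\log r,\qquad \Lambda=\log L,\qquad \psi=\min\{\sqrt L,\,1000L/l\},\\
w=\frac L{2l},\qquad w_0=\frac{L}{2l^*}=\Lambda-\log\Lambda+\log\log\Lambda+1,\\
g=w-w_0,\qquad \sigma=\frac l{l^*}=1-\frac gw,\qquad F=F(l,r).
\end{gather*}
We prove Theorem~\ref{t:main} by considering a sequence of pairs $(l,r)$ along which $r\to\infty$ and $\sigma$ tends to a limit $\sigma_0\in[0,1]$. Asymptotic notation refers to this sequence, and inequalities are asserted for large $r$. A statement $x=\Omega(y)$ includes the assertion that $x$ is positive. Note that $l\leq L$ and $\psi=\Omega(\Lambda)$. If $\sigma_0=1$, then $w\sim\Lambda$, $g=o(\Lambda)$ and $\psi=\Theta(\Lambda)$.

Since $p\leq\log\frac1{1-p}$, the function $\Phi$ is $1$-Lipschitz. For $\sigma<1$ we have
\begin{equation}\label{e:quadratic}
F(F+lr)=\Phi(\sigma)r^2L/4.
\end{equation}

\begin{lem}\label{l:F}
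If $\sigma_0<1$, then $F=\Theta(r\psi)$. If $\sigma_0=1$ and $g>0$, then
$$F\sim\frac{rg}{2\log(\Lambda/g)}.$$
\end{lem}

\begin{proof}
We have $F=r\Phi(\sigma)L\big/\bigl(2\sqrt{l^2+\Phi(\sigma)L}+2l\bigr)$. This gives the first statement, and shows that $F\sim rw\Phi(\sigma)/2$ if $\sigma_0=1$. In that case let $\xi=1-\sigma=g/w$. Only $p>\sigma$ is relevant to the maximum defining $\Phi$, so $\Phi(\sigma)\leq\xi/\log(1/\xi)$. The choice $1-p=\xi/\log(1/\xi)$ attains this bound asymptotically.
\end{proof}

\section{The lower bound on $\ci(lK_r)$}\label{s:lower}

The random blade below is that of~\cite[Section 5]{KNQ}, and the first moment method used to exclude its minors goes back to Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE80}. The improved constant in Corollary~\ref{c:questions}~b) comes from retaining the factor $4$ in \eqref{e:four}.

\begin{lem}\label{l:construction}
Let $1/\Lambda\leq\alpha\leq\Lambda$ and $\beta>0$. Put $p=1-e^{-\alpha}$ and $Q=p^2(L-6\Lambda)/\alpha$. Then
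\begin{equation}\label{e:construction}
\ci(lK_r)\geq lr+r\left(\frac{\sqrt{l^2+Q}-l}2-\frac{p\beta}{2\alpha}-le^{-\beta}\right)-O(L).
\end{equation}
\end{lem}

\begin{proof}
Let $L'=L-6\Lambda$ and $\kappa=\frac12\bigl(1-l/\sqrt{l^2+Q}\bigr)$. Then $\kappa(1-\kappa)=Q/(4(l^2+Q))$. Since $8\leq Q\leq L$, we have $L^{-2}\leq\kappa\leq1/2$. Also
$$\sqrt{Q\kappa(1-\kappa)}-l\kappa=\frac{\sqrt{l^2+Q}-l}2.$$
Define
$$k=\lceil\kappa r\rceil,\qquad b=r-k,\qquad a=\left\lfloor2\sqrt{\frac{kbL'}\alpha}-\frac{b\beta}\alpha\right\rfloor,$$
and let $d=p(a-1)/2+lb(1-e^{-\beta})$. Then
$$d\geq lr+\sqrt{Qkb}-lk-\frac{pr\beta}{2\alpha}-lre^{-\beta}-1,$$
so it is enough to prove that $\ci(lK_r)\geq d-1$. If $a\leq0$, this follows from \eqref{e:trivial}. Assume that $a\geq1$.

Take a clique $S$ of size $lb$ and a disjoint set $A$ of size $a$. Independently, join each pair in $A$ with probability $p$, and each pair in $A\times S$ with probability $1-e^{-\beta}$. The resulting blade has at most $2rL$ vertices and expected density $d$.

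If the blade is not $l$-free, then some model of $K_r$ uses at most $b$ vertices of $S$. Its bags can be listed as $X_1,\ldots,X_k,Y_1,\ldots,Y_b$ with all $X_i\subseteq A$. Fix such a list of disjoint sets, using at most $b$ vertices of $S$, and put $x=\sum_i|X_i|$. The sets $X_i$ and $Y_j$ are non-adjacent with probability $e^{-t_{ij}}$, where $t_{ij}=|X_i|(\alpha|Y_j\cap A|+\beta|Y_j\cap S|)$. These events are independent, and
\begin{equation}\label{e:four}
\sum_{i,j}t_{ij}\leq x(\alpha(a-x)+\beta b)\leq\frac{(\alpha a+\beta b)^2}{4\alpha}\leq kbL'.
\end{equation}
By convexity, the probability that all $kb$ pairs are adjacent is at most
$$\exp\Bigl(-\sum_{i,j}e^{-t_{ij}}\Bigr)\leq\exp(-kbe^{-L'})\leq\exp(-rL^4/3).$$
There are at most $(r+1)^{2rL}$ lists, so the blade is $l$-free with probability at least $1-e^{-r}$. Its density never exceeds $2rL$. Hence some $l$-free outcome has density at least $d-1$, and Lemma~\ref{l:blade}~a) applies.
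\end{proof}

\begin{thm}\label{t:lower}
If $g=\Omega(1)$, then $\ci(lK_r)\geq lr+(1-o(1))F$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:F} we have $L=o(F)$. It therefore suffices to choose $\alpha$ and $\beta$ so that the expression in parentheses in \eqref{e:construction} is at least $(1-o(1))F/r$.

If $\sigma_0=0$, let $p$ attain $\Phi(0)$ and let $\beta=\Lambda$. The first term is $(1+o(1))F/r$, and the other two are $O(\Lambda)=o(\psi)$.

If $0<\sigma_0<1$, let $p$ attain $\Phi(\sigma_0)$ and again let $\beta=\Lambda$. Then $2l\beta/L\to\sigma_0$ and $le^{-\beta}\leq1$, so the expression equals
$$\frac L{4l}\left(\frac{p(p-\sigma_0)}\alpha+o(1)\right)=(1+o(1))\frac Fr.$$

If $\sigma_0=1$, let $\alpha=\log(\Lambda/g)+\log\log(\Lambda/g)$ and $\beta=\log(2\alpha l)$. Since $Q/l^2=O(\Lambda^2/L)$, the expression is at least
$$\frac{p^2w-\beta-1-o(1)}{2\alpha}.$$
Here $p^2w\geq w-2we^{-\alpha}=w-o(g)$. Moreover $\alpha\leq(1+o(1))\log\Lambda$, so
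$$\beta+1=\Lambda-\log w+\log\alpha+1\leq w_0+o(1).$$
Thus the expression is at least $(1-o(1))g/(2\alpha)$, and Lemma~\ref{l:F} completes the proof.
\end{proof}

\section{Connectable sets and random bags}\label{s:tools}

A set $U\subseteq V(H)$ is \emph{$h$-connectable} if for any disjoint $Z_1,\ldots,Z_h\subseteq U$ there are disjoint connected sets $Z_1',\ldots,Z_h'$ in $H$ with $Z_i\subseteq Z_i'$. We first show that almost all of a dense set in a highly connected graph is connectable. The connectivity of $H$ is allowed to be much smaller than $|U|$, and $H[U]$ need not be connected.

\begin{lem}\label{l:linkage}
Let $H$ be $10t$-connected, and let $U\subseteq V(H)$ be a nonempty set such that $H[U]$ has minimum degree at least $\gamma|U|$, where $\gamma>0$. Then any $t$ disjoint pairs of vertices can be joined by disjoint paths which together contain at most $43t/\gamma$ vertices of $U$.
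\end{lem}

\begin{proof}
Using Theorem~\ref{t:linked}, choose the paths so that their combined vertex set $W$ is as small as possible. A vertex outside $W$ has at most three neighbors on each path, as otherwise it provides a shortcut.

Suppose that $H[W]$ has a $(10t+1)$-connected subgraph $P$. On each path meeting $P$, mark the first and last vertices in $P$. Some vertex $z$ of $P$ is unmarked. By Theorem~\ref{t:linked}, the segments between the marked vertices can be replaced by disjoint paths in $P-z$. This contradicts the choice of $W$.

By Theorem~\ref{t:Mader} it follows that $2e(H[W\cap U])\leq40t|U|$. Summing the degrees in $H[U]$ of the vertices of $W\cap U$ now gives $\gamma|U||W\cap U|\leq40t|U|+3t|U|$.
\end{proof}

The reserved set $R$ in the next proof plays the role of the projector in~\cite{Tho01,TW19}.

\begin{lem}\label{l:connect}
For every $\gamma\in(0,1)$ there is $C$ such that the following holds for all $\eps\in(0,1)$ and all positive integers $h$. Suppose that $H$ is $Ch$-connected, $U\subseteq V(H)$ has size $n\geq Ch/\eps^3$, and $H[U]$ has minimum degree at least $\gamma n$. Then $U$ has an $h$-connectable subset of size at least $(1-\eps)n$.
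\end{lem}

\begin{proof}
We take $C$ large in terms of $\gamma$, and use the following averaging fact twice. If each vertex of a set $Z$ has at least $\theta n$ neighbors in a set $B\subseteq U$, then some vertex of $B$ has at least $\theta|Z|$ neighbors in $Z$.

Fix $j$ with $(1-\gamma/2)^j\leq\gamma/4$. We have $2jh\leq\gamma n/2$. So we can greedily choose disjoint $j$-sets $D_1,\ldots,D_h\subseteq U$ with $|U\sm N(D_i)|\leq\gamma n/4$. We can then give each chosen vertex $d$ its own neighbor $d'\in U\sm\bigcup_iD_i$. Order each $D_i$ cyclically and pair $d'$ with the successor of $d$. By Lemma~\ref{l:linkage}, these $jh$ pairs are joined by disjoint paths whose vertex set $W$ satisfies
$$|W\cap U|\leq43jh/\gamma\leq\eps\gamma n/4.$$
Using the edges $dd'$, we split $W$ into disjoint connected sets $W_i\supseteq D_i$.

For all $u\in U$ and $i\leq h$, at least $\gamma n/2$ vertices of $U\sm W$ lie in $N(u)\cap N(D_i)$. Put each vertex of $U\sm W$ into $R$ independently with probability $\eps/2$, and let $\theta=\eps\gamma/16$. As $\eps n\geq n^{2/3}$, Chernoff's bound gives an outcome in which $|R|\leq3\eps n/4$ and
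$$|R\cap N(u)\cap N(D_i)|\geq2\theta n\qquad\text{for all $u\in U$ and $i\leq h$.}$$

The set $U'=U\sm(W\cup R)$ has size at least $(1-\eps)n$. Let $Z_1,\ldots,Z_h$ be disjoint subsets of it. As long as at most $\theta n$ vertices of $R$ have been used, we can greedily choose disjoint sets $R_i\subseteq R\cap N(D_i)$ with $Z_i\subseteq N(R_i)$ and $|R_i|\leq1+\theta^{-1}\log(1+|Z_i|)$. By concavity, the total number of vertices needed is at most
$$h+\theta^{-1}h\log(1+n/h).$$
This is less than $\theta n$, because $\theta^2n/h\geq(\gamma/16)^2C^{2/3}(n/h)^{1/3}$. Thus all the choices can be made, and the sets $Z_i\cup R_i\cup W_i$ are disjoint and connected.
\end{proof}

The next two lemmas produce the required adjacencies. The first is a variant of Thomason's random partition argument~\cite{Tho01}, modified to take advantage of the edges from a second set $T$.

\begin{lem}\label{l:bags}
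Fix $\eta\in(0,1)$ and let $r$ be large. Let $U\neq\emptyset$ and $T$ be disjoint vertex sets in a graph $G$, with $n=|U|$ and $|T|\leq r$. Let $q\in(0,1)$, $\delta\in(0,1]$ and $t\geq\sqrt\Lambda$. Suppose that $2e(G[U])\geq(1-q)n^2$, and that $\delta_U(v)\leq\delta$ for all but at most $\eta r/2$ vertices $v\in T$. Suppose that integers $1\leq k\leq r$ and $x\geq z\geq y\geq0$ satisfy
$$xt\geq(1+\eta)L,\qquad q^z\leq e^{-t},\qquad \delta q^y\leq e^{-t},$$
and
\begin{equation}\label{e:room}
\lceil(1+\eta)k\rceil x+|T|y+\lceil\eta r\rceil z\leq n.
\end{equation}
Then $U$ contains disjoint sets $X_1,\ldots,X_k$ and $Y_v$ $(v\in T)$ such that the $X_i$ are nonempty and pairwise adjacent, and each $X_i$ is adjacent to each $Y_v\cup\{v\}$.
\end{lem}

\begin{proof}
Choose uniformly at random the following disjoint subsets of $U$: $\lceil(1+\eta)k\rceil$ \emph{candidates} of size $x$, a set $Y_v$ of size $y$ for each $v\in T$, and $\lceil\eta r\rceil$ \emph{spares} of size $z$. Put $B(Y_v)=U\sm N(v)$, and put $B(Y)=U$ if $Y$ is a candidate or a spare.

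For $u\in U$ let $q_u=\delta_U(u)$. These numbers are positive and have average at most $q$. For each chosen set $Y$ define
$$f(Y)=\frac1n\sum_{u\in B(Y)\sm N(Y)}\left(\frac q{q_u}\right)^{|Y|},$$
and call $Y$ \emph{typical} if $f(Y)\leq\Lambda e^{-t}$. Since $\Pr[u\notin N(Y)]\leq q_u^{|Y|}$, we have $\mathbb Ef(Y)\leq q^{|Y|}|B(Y)|/n$. Hence every chosen set, other than the sets $Y_v$ with $\delta_U(v)>\delta$, is typical with probability at least $1-1/\Lambda$.

By Maclaurin's inequality, the expected product of a nonnegative function over a uniformly random $x$-set is at most the $x$th power of its average. Call a candidate $X$ \emph{balanced} if $\prod_{u\in X}(q_u/q)\leq\Lambda$. By Markov's inequality, this has probability at least $1-1/\Lambda$.

Now condition on one other chosen set $Y$, and suppose that it is typical. Then $X$ is uniform in $U\sm Y$. As $|Y|\leq x$, we have $|U\sm Y|\geq n/2$. If $X$ is balanced, then $\prod_{u\in X}(q/q_u)^{|Y|}\geq\Lambda^{-|Y|}$. Applying the inequalities of Markov and Maclaurin again, we obtain
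$$\Pr\bigl[X\text{ is balanced and }X\subseteq B(Y)\sm N(Y)\bigm|Y\bigr]\leq\Lambda^{|Y|}(2f(Y))^x\leq(2\Lambda^2e^{-t})^x.$$
This is at most $r^{-1-\eta/2}$, because $\log\Lambda=o(t)$.

Call a candidate \emph{good} if it is typical and is not contained in $B(Y)\sm N(Y)$ for any other typical chosen set $Y$. There are at most $4r$ chosen sets, so each candidate is good with probability $1-o(1)$. By Markov's inequality there is an outcome in which at most $\eta k$ candidates are not good, and at most $\eta r$ of the spares and sets $Y_v$ together are not typical. Take $k$ good candidates, and replace the atypical sets $Y_v$ by distinct typical spares.
\end{proof}

Near the threshold we also need the case without the sets $Y_v$, with a smaller error term.

\begin{lem}\label{l:dominate}
Fix $\gamma>0$ and let $r$ be large. Let $U$ and $T$ be disjoint vertex sets in a graph $G$, with $L^3\leq n=|U|\leq rL$ and $|T|\leq r$. Suppose that $G[U]$ has minimum degree at least $\gamma n$, and that $\delta_U(v)\leq e^{-\beta}$ for all $v\in T$, where $\Lambda/2\leq\beta\leq2\Lambda$. Then $U$ contains at least $(1-\Lambda^{-2})n\beta/L$ disjoint, pairwise adjacent sets, each containing a neighbor of every vertex of $T$.
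\end{lem}

\begin{proof}
Let $x=\lceil(L+\Lambda)/\beta\rceil$, and choose $\lfloor n/x\rfloor$ disjoint $x$-subsets of $U$ uniformly at random. Let $X$ be one of them. The probability that $T\not\subseteq N(X)$ is at most $re^{-\beta x}\leq1/L$.

By Markov's inequality, $|U\sm N(X)|\leq e^{-\gamma x/2}n$ with probability at least $1-e^{-\gamma x/2}$. Given such an $X$, the probability that some other chosen set is not adjacent to it is at most $n(2e^{-\gamma x/2})^x$. As $x\geq L/(2\Lambda)$, the three failure probabilities sum to at most $2/L$. So in some outcome at least
$$(1-2/L)\lfloor n/x\rfloor=(1-O(\Lambda/L))\,n\beta/L$$
of the sets are adjacent to all the others and to every vertex of $T$.
\end{proof}

\section{Weighted minors}\label{s:weights}

In this section $\Delta\geq0$ is an integer, depending on $l$ and $r$, such that
\begin{equation}\label{e:Delta}
\ci(lK_r)>D:=l(r-1)-1+\Delta.
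\end{equation}
Let $(G,S)$ be a blade given by Lemma~\ref{l:blade}~b). Since it is $l$-free,
$$s:=l(r-1)-|S|\geq1\qquad\text{and}\qquad m_0:=D-|S|=\Delta+s-1\geq0.$$

A \emph{piece} is a non-null minor $H$ of $G[A]$ with a fixed model. We regard $v\in S$ as adjacent to $u\in V(H)$ when $v$ has a neighbor in the bag of $u$. Minors of pieces are again pieces. If $T\subseteq S$ and the graph on $V(H)\cup T$ has a $K_r$ minor, then $T$ is sufficient.

The \emph{weight} of $u\in V(H)$ is the integer
$$m(u)=D-|N(u)\cap S|=m_0+|S\sm N(u)|.$$
Contracting an edge produces a vertex whose weight is at most that of either end. For nonempty $U\subseteq V(H)$, write $m(U)$ for its total weight and $\bar m(U)$ for its average weight. Let $m(H)=m(V(H))$. Double counting gives
\begin{equation}\label{e:average}
\bar m(U)=m_0+\sum_{v\in S}\delta_U(v).
\end{equation}
The blade has density greater than $D$, which means exactly that $e(G[A])>m(A)$.

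The following lemma is a weighted form of an argument of Mader~\cite{Mad68}; see also~\cite{Tho01,TW19}.

\begin{lem}\label{l:minimal}
For every $0<\rho\leq1/2$ there is a piece $H$, with maximum weight $M$, which has the following properties.
\begin{description}
\item[a)] $e(H)>m(H)-\rho m_0^2$.
\item[b)] $H$ has minimum degree greater than $m_0$, and has a subgraph of minimum degree greater than $M$.
\item[c)] If $M>0$, then $H$ has connectivity at least $\rho m_0^2/M$.
\item[d)] If $1\leq N\leq v(H)$, then there is $U\subseteq V(H)$ with $N\leq|U|\leq2N+4M+3$ such that $H[U]$ has minimum degree greater than $m_0$.
\item[e)] If $M\geq8$, then $H$ has a minor with at most $M$ vertices and connectivity at least $M/10$.
\end{description}
\end{lem}

\begin{proof}
Among the pieces which satisfy a) and have at least $\max\{m_0,1\}$ vertices, choose $H$ with $v(H)+e(H)$ minimum. Note that $G[A]$ is such a piece. No piece with exactly $\max\{m_0,1\}$ vertices satisfies a). Hence deleting a vertex or an edge of $H$, or contracting an edge, violates a).

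Deleting $u$ reduces the total weight by $m(u)$, so $\deg_H(u)>m(u)$. Contracting an edge at $u$ reduces it by at least $m(u)$, so that edge lies in at least $m(u)$ triangles of $H$. Thus the closed neighborhood of $u$ in $H$ induces a subgraph of minimum degree greater than $m(u)$. This proves b). Deleting an edge shows that $e(H)\leq m(H)+1$.

Suppose that $H$ is the union of proper induced subgraphs $H_1$ and $H_2$ which share a vertex set $Z$. By b), both have more than $m_0$ vertices, so both violate a). Therefore
$$m(H)-\rho m_0^2<e(H_1)+e(H_2)\leq m(H)+M|Z|-2\rho m_0^2.$$
Together with b), this proves c).

For d), take $U=V(H)$ if $v(H)\leq2N$. Otherwise, since the average degree of $H$ is at most $2M+1$, at least $N$ vertices have degree at most $4M+2$. Add their closed neighborhoods to $U$ one at a time until $|U|\geq N$.

For e), let $d=\lfloor M/2\rfloor$. By b), we can choose a minor-minimal non-null minor $J$ of $H$ with $e(J)\geq dv(J)$. Then $e(J)=dv(J)$, no vertex is isolated, and every edge lies in at least $d$ triangles. The neighborhood of a vertex of least degree has at most $M$ vertices and induces a graph of minimum degree at least $d$. By Theorem~\ref{t:Mader}, it has a subgraph of connectivity greater than $d/4\geq M/10$.
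\end{proof}

We now use the fact that the blade is $l$-free to bound the size of a dense set in a piece.

\begin{lem}\label{l:coarse}
Let $J$ be a piece with all weights at most $M$, and let $U\subseteq V(J)$ have size $n$. Suppose that
\begin{equation}\label{e:hyp}
\begin{gathered}
n=\omega(r),\qquad M=O(n),\qquad J\text{ has connectivity }\omega(r),\\
J[U]\text{ has minimum degree }\Omega(n).
\end{gathered}
\end{equation}
Let $\alpha=\Omega(1)$ satisfy $2e(J[U])\geq(1-e^{-\alpha})n^2$, and let $\sqrt\Lambda\leq t\leq\sqrt{\alpha L}$. Let $\beta\geq0$ satisfy either $\beta=0$ or $Me^\beta=o(lr)$. Then there is an integer $1\leq k\leq r$ such that
\begin{align}
lk&\leq\bar m(U)-\Delta+o(n),\label{e:coarse1}\\
n&\leq\frac{kL}t+\frac{(r-k)(t-\beta)_+}\alpha+o\left(n+\frac{rt}\alpha\right).\label{e:coarse2}
\end{align}
\end{lem}

\begin{proof}
By Lemma~\ref{l:connect}, there is an $r$-connectable set $U'\subseteq U$ of size $(1-o(1))n$. Let $S_0$ consist of the vertices of $S$ with fewer than $r$ neighbors in $U'$. These have $\delta_U(v)=1-o(1)$, so \eqref{e:average} gives $|S_0|\leq\bar m(U)-m_0+o(n)$. Put $k=r-\lfloor|S\sm S_0|/l\rfloor$. Then $1\leq k\leq r$ and $lk\leq s+2l+|S_0|$, which implies \eqref{e:coarse1}.

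By \eqref{e:average} and the assumption on $\beta$, only $o(lr)$ vertices of $S$ have $\delta_U(v)>e^{-\beta}$. Distributing them evenly, we find $l$ disjoint $(r-k)$-subsets of $S\sm S_0$, each containing $o(r)$ such vertices. One of these subsets, say $T$, is not sufficient. Choose distinct neighbors $v'\in U'$ of the vertices $v\in T$, and remove them from $U'$ to obtain $U''$. Then $|U''|=(1-o(1))n$.

Fix $\eta\in(0,1)$. Let $q=e^{-\alpha/(1+\eta)}$ and $\delta=\min\{1,2e^{-\beta}\}$, and put
$$x=\left\lceil\frac{(1+\eta)L}t\right\rceil,\qquad z=\left\lceil\frac{(1+\eta)t}\alpha\right\rceil,\qquad y=\left\lceil\frac{(1+\eta)(t+\log\delta)_+}\alpha\right\rceil.$$
We have $x\geq z\geq y$, because $t^2\leq\alpha L$. Since $\alpha=\Omega(1)$, we also have
$$|U''|^2-2e(J[U''])\leq e^{-\alpha}n^2\leq q|U''|^2.$$
Thus $U''$ and $T$ satisfy all the hypotheses of Lemma~\ref{l:bags}, except possibly \eqref{e:room}.

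Suppose that \eqref{e:room} holds as well. Extend the $r$ sets $X_i$ and $Y_v\cup\{v'\}$ to disjoint connected sets in $J$, and add each $v\in T$ to the set containing $v'$. As $T$ is a clique, this is a model of $K_r$, contrary to the choice of $T$. So \eqref{e:room} fails, and
$$(1-o(1))n\leq(1+\eta)^2\left(\frac{kL}t+\frac{(r-k)(t-\beta)_+}\alpha\right)+\frac{2\eta rt}\alpha+O(r).$$
Since $\eta$ is arbitrary and $k$ does not depend on it, \eqref{e:coarse2} follows.
\end{proof}

\begin{cor}\label{c:crude}$\:$
\begin{description}
\item[a)] If a piece $J$ with all weights at most $M$ and an $n$-set $U\subseteq V(J)$ satisfy \eqref{e:hyp}, then $\sqrt{2e(J[U])}\leq3r\psi+M/500$.
\item[b)] In Lemma~\ref{l:minimal} we have $M\leq40r\psi$.
\end{description}
\end{cor}

\begin{proof}
For a), apply Lemma~\ref{l:coarse} with $\alpha=2e(J[U])/n^2$, $\beta=0$ and $t=\psi\sqrt\alpha$. This gives
$$n\sqrt\alpha\leq kL/\psi+r\psi+o(n+r\psi).$$
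If $\psi=\sqrt L$, then $kL/\psi\leq r\psi$. Otherwise $kL/\psi=lk/1000\leq M/1000+o(n)$. As $\alpha=\Omega(1)$, part a) follows.

If b) fails along a subsequence, apply a) to the whole vertex set of the minor in Lemma~\ref{l:minimal}~e). We obtain $M/10\leq3M/40+M/500$, a contradiction.
\end{proof}

The next estimate is the source of the lower order terms in the threshold. In its proof we group together vertices of $S$ that have similar numbers of non-neighbors.

\begin{lem}\label{l:fine}
Suppose that $\sigma_0=1$. Let $J$ be a piece with maximum weight $O(r\Lambda)$, and let $U\subseteq V(J)$ have size $n$, where $L^4\leq n=O(r\Lambda)$. Suppose that $J[U]$ has minimum degree $\Omega(n)$ and $J$ has connectivity $\Omega(n/\Lambda^2)$. Then
\begin{align}
s&\geq(1-o(1))\,n/2,\label{e:fine1}\\
\bar m(U)-\Delta&\geq\frac n{2w}\left(\min\left\{2\Lambda,\log\frac{erL}n\right\}-o(1)\right).\label{e:fine2}
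\end{align}
\end{lem}

\begin{proof}
Let $\zeta=\Lambda^{-2}$ and $h=\lceil2\Lambda n/L\rceil$, and note that $h\leq\zeta r$. By Lemma~\ref{l:connect}, there is an $h$-connectable set $U'\subseteq U$ of size at least $(1-\zeta)n$. The graph $J[U']$ still has minimum degree $\Omega(n)$. For $\Lambda/2\leq\beta\leq2\Lambda$ put
$$k(\beta)=\lceil(1-\zeta)|U'|\beta/L\rceil\leq h.$$
Call $\delta_{U'}(v)$ the \emph{value} of $v\in S$. By Lemma~\ref{l:dominate} and the choice of $U'$, any $r-k(\beta)$ vertices of $S$ of value at most $e^{-\beta}$ form a sufficient set.

List $S$ in non-increasing order of value, and append infinitely many dummy entries of value zero. We cut $l$ consecutive blocks from the start of this list. Let $j=\lceil\zeta l\rceil$. The first $j$ blocks have $r-1$ entries each. For $i>j$, let $\delta_i$ be the value of the first entry after block $i-1$, and let
$$\beta_i=\min\{2\Lambda,\log(1/\delta_i)\},$$
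with $\beta_i=2\Lambda$ if $\delta_i=0$. By \eqref{e:average} the values sum to $O(r\Lambda)$, so $\delta_i=O(\Lambda/j)=O(\Lambda^4/L)$. Hence $\beta_i\geq(1-o(1))\Lambda$. Give block $i$ exactly $r-k(\beta_i)$ entries.

Every block without dummy entries is sufficient. As the blade is $l$-free, the blocks have more than $|S|=l(r-1)-s$ entries in total. Therefore
\begin{equation}\label{e:blocks}
s-1\geq\sum_{i>j}(k(\beta_i)-1)\geq(1-O(\zeta))\sum_{i>j}\frac{n\beta_i}L.
\end{equation}
Since $l\Lambda/L\to1/2$, this proves \eqref{e:fine1}.

For $i>j$, block $i-1$ has at least $(1-\zeta)r$ entries, each of value at least $\delta_i$. Also $\delta_U(v)\geq(1-\zeta)\delta_{U'}(v)$. Combining these facts with \eqref{e:average} and \eqref{e:blocks}, we get
$$\bar m(U)-\Delta=s-1+\sum_{v\in S}\delta_U(v)\geq(1-O(\zeta))\sum_{i>j}\left(\frac{n\beta_i}L+r\delta_i\right).$$
The minimum of $n\beta/L+re^{-\beta}$ over real $\beta$ is $(n/L)\log(erL/n)$. So each summand is at least $(n/L)\min\{2\Lambda,\log(erL/n)\}$. There are $(1-O(\zeta))l$ summands and $\zeta\Lambda=o(1)$, which gives \eqref{e:fine2}.
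\end{proof}

\section{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:questions}}\label{s:main}

In the next two lemmas we keep the assumption \eqref{e:Delta} and the notation of Section~\ref{s:weights}. We begin with values of $l$ well below the threshold.

\begin{lem}\label{l:sub}
If $\sigma_0<1$, then $\Delta\leq(1+o(1))F$.
\end{lem}

\begin{proof}
Otherwise we may pass to a subsequence on which $\Delta\geq(1+2\eps)F$ for a fixed $\eps>0$. Take $H$ and $M$ from Lemma~\ref{l:minimal} with $\rho=\Lambda^{-1/2}$. We have $F\leq\Delta\leq m_0\leq M$. By Lemma~\ref{l:F} and Corollary~\ref{c:crude}~b), all four quantities are $\Theta(r\psi)$. In particular, $H$ has connectivity $\Omega(\rho r\psi)=\omega(r)$.

Fix a constant $K$ with $Km_0\geq16r\psi$. Suppose that $v(H)\geq Kr\psi$ along a subsequence. Then Lemma~\ref{l:minimal}~d), with $N=Kr\psi$, gives a set $U$ which satisfies \eqref{e:hyp} and has $\sqrt{2e(H[U])}\geq4r\psi$. This contradicts Corollary~\ref{c:crude}. Thus $n:=v(H)=\Theta(r\psi)$, and $U=V(H)$ satisfies \eqref{e:hyp}.

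Let $p=2e(H)/n^2$ and $\alpha=\log\frac1{1-p}$, so that $\alpha\geq p=\Omega(1)$. By Lemma~\ref{l:minimal}~a), we have $\bar m(U)\leq pn/2+o(n)$. Define
$$F'=(1+\eps)F,\qquad t=\frac{prL}{2(F'+lr)},\qquad
\beta=\begin{cases}0&\text{if }\sigma_0=0,\\ \Lambda-3\log\Lambda&\text{if }\sigma_0>0.\end{cases}$$

We check the remaining hypotheses of Lemma~\ref{l:coarse}. If $\sigma_0>0$, then $Me^\beta=O(rL/\Lambda^2)=o(lr)$. Next, $t=\Theta(\psi)$, so $t\geq\sqrt\Lambda$ and $rt/\alpha=O(n)$. Finally, we have $F'+lr\geq\lambda r\sqrt L$. This is clear for $l\geq\sqrt L$. For $l<\sqrt L$ it follows from $F+lr\geq(\lambda-o(1))r\sqrt L$ and $F=\Omega(r\sqrt L)$. Hence $t^2\leq p^2L/(4\lambda^2)\leq\alpha L$, by the definition of $\lambda$.

Lemma~\ref{l:coarse} now gives $1\leq k\leq r$ with
\begin{equation}\label{e:sub}
\Delta+lk\leq\frac{pn}2+o(n)\leq\frac{pkL}{2t}+(r-k)\frac{p(t-\beta)_+}{2\alpha}+o(F).
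\end{equation}
The first term on the right equals $lk+kF'/r$. For the second, we use $2\beta l/L=\sigma+o(1)$ and \eqref{e:quadratic} to obtain
$$\frac{p(t-\beta)_+}{2\alpha}\leq\frac{rL}{4(F'+lr)}\cdot\frac{p(p-2\beta l/L)_+}\alpha\leq\frac{rL(\Phi(\sigma)+o(1))}{4(F+lr)}=(1+o(1))\frac Fr.$$
So \eqref{e:sub} gives $\Delta\leq F'+o(F)$, a contradiction.
\end{proof}

Near the threshold we show that the minimal piece is almost complete. We then use Lemma~\ref{l:coarse} to bound its order and Lemma~\ref{l:fine} to bound $\Delta$.

\begin{lem}\label{l:critical}
If $\sigma_0=1$, then $g\geq-o(1)$. If in addition $g=\Omega(1)$, then $\Delta\leq(1+o(1))F$.
\end{lem}

\begin{proof}
Take $H$ and $M$ from Lemma~\ref{l:minimal} with $\rho=\Lambda^{-2}$. By Corollary~\ref{c:crude}~b), we have $s-1\leq m_0\leq M=O(r\Lambda)$.

Suppose first that $M<\sqrt r$, and let $k=1+\lceil s/(l-1)\rceil$, so that $k=o(\sqrt r)$. We claim that $H$ has a $K_k$ minor. If $k=2$, any edge will do. If $k\geq3$, then $k=O(M/l)$, so $k\sqrt{\log k}=o(M)$, and the claim follows from Lemma~\ref{l:minimal}~b) and \eqref{e:Thomason}. Each vertex of this minor has at most $M$ non-neighbors in $S$. As $kM\leq r-1$, all these non-neighbors lie in a single $(r-1)$-subset of $S$, which is sufficient. Any $r-k$ of the other vertices of $S$ also form a sufficient set, and there are
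$$(l-1)(r-1)-s\geq(l-1)(r-k)$$
such vertices. This is impossible in an $l$-free blade. Hence $M\geq\sqrt r$.

Apply \eqref{e:fine1} to the whole vertex set of the minor in Lemma~\ref{l:minimal}~e). This gives $s=\Omega(M)$. Thus $s$, $m_0$ and $M$ have the same order, and $H$ has connectivity $\Omega(s/\Lambda^2)$. If $v(H)\geq3s$ along a subsequence, then the set given by Lemma~\ref{l:minimal}~d) with $N=3s$ contradicts \eqref{e:fine1}. Therefore $n:=v(H)$ satisfies $m_0<n<3s$, and Lemma~\ref{l:fine} applies to $U=V(H)$.

Let $q=1-2e(H)/n^2$. By Lemma~\ref{l:minimal}~a),
\begin{equation}\label{e:mbar}
\bar m(U)\leq(1-q)n/2+n/\Lambda^2.
\end{equation}
Together with \eqref{e:fine2}, this gives
$$0\leq\Delta\leq\frac n{2w}\left((1-q)w-\min\left\{2\Lambda,\log\frac{erL}n\right\}+o(1)\right).$$
Since $w\sim\Lambda$, the minimum must be attained by its second term. Substituting $w=w_0+g$, we obtain
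\begin{equation}\label{e:key}
0\leq\Delta\leq\frac n{2w}\left(g-qw+\log\frac{n\log\Lambda}{r\Lambda}+o(1)\right).
\end{equation}
As $n=O(r\Lambda)$, it follows that $qw\leq g+\log\log\Lambda+O(1)$. Hence $q\leq e^{-\alpha}$, where
$$\alpha=\log\frac{\Lambda}{3\max\{g,\log\log\Lambda\}}\to\infty.$$

The minimum degree of $H$ is at least $s>n/3$. If deleting at most $n/6$ vertices disconnected $H$, every remaining component would have at least $n/6$ vertices, contrary to $q=o(1)$. So $H$ has connectivity at least $n/6$.

We claim that
\begin{equation}\label{e:order}
n\leq(1+o(1))\,r\Lambda/\alpha.
\end{equation}
To prove this we may assume that $n\geq r\Lambda/\alpha$. As $\alpha\leq\log\Lambda$, the conditions \eqref{e:hyp} then hold. Fix $\eta>0$, and apply Lemma~\ref{l:coarse} with $t=(1+\eta)\Lambda$ and $\beta=\Lambda-3\log\Lambda$. As before, $Me^\beta=o(lr)$. By \eqref{e:coarse1} and \eqref{e:mbar}, we have $kL=2wlk\leq(1+o(1))n\Lambda$. So \eqref{e:coarse2} gives
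$$n\leq\frac n{1+\eta}+\frac{\eta r\Lambda}\alpha+o(n),$$
that is, $n\leq(1+\eta)r\Lambda/\alpha+o(n)$. Since $\eta$ is arbitrary, \eqref{e:order} follows.

By \eqref{e:order}, the logarithmic term in \eqref{e:key} is at most $\log((\log\Lambda)/\alpha)+o(1)$. If $g\leq\log\Lambda$, then $\alpha\sim\log\Lambda$ and this bound is $o(1)$. If $g>\log\Lambda$, it is at most $\log\log\Lambda=o(g)$. In both cases
$$0\leq\Delta\leq\frac n{2w}\bigl(g+o(1+|g|)\bigr),$$
and so $g\geq-o(1)$. Finally, if $g=\Omega(1)$, then $\alpha\sim\log(\Lambda/g)$. In this case \eqref{e:order} and Lemma~\ref{l:F} give $\Delta\leq(1+o(1))rg/(2\alpha)=(1+o(1))F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that a) fails for a sequence of pairs $(l,r)$ with $r\to\infty$. Passing to a subsequence, we may assume that $\sigma$ converges. We have $g=w(1-\sigma)\geq\eps w_0/\Lambda=\Omega(1)$. By Theorem~\ref{t:lower}, it is the upper bound in a) that fails for large $r$. Thus \eqref{e:Delta} holds with $\Delta=\lfloor(1+\eps)F\rfloor$. Since $F\to\infty$, this contradicts Lemma~\ref{l:sub} or Lemma~\ref{l:critical}.

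By \eqref{e:trivial} and \eqref{e:step}, it is enough to prove b) for $l=\lceil(1+\eps/\Lambda)l^*\rceil$. For this choice $\sigma\to1$ and $g\to-\eps$. If b) failed for infinitely many $r$, then \eqref{e:Delta} would hold for those $r$ with $\Delta=0$. This contradicts Lemma~\ref{l:critical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:questions}]
For a), passing to subsequences leaves three cases. If $r$ is bounded, apply Theorem~\ref{t:Thomason}. If $r\to\infty$ and $l=O(\sqrt L)$, apply Theorem~\ref{t:main}~a), noting that $\Phi(\sigma)\to4\lambda^2$. If $r\to\infty$ and $l=\omega(\sqrt L)$, both sides are $(1+o(1))lr$ by \eqref{e:Thomason}, \eqref{e:trivial} and \eqref{e:step}.

In the range of b) we have $F\sim\lambda^2rL/l$ and $l=o(F)$, so b) follows from Theorem~\ref{t:main}~a).
\end{proof}

\section{Concluding remarks}\label{s:conclude}

Theorem~\ref{t:main} determines $\ci(lK_r)-(l(r-1)-1)$, either exactly or asymptotically, for all $l$ outside a window of length $o(\log r/(\log\log r)^2)$ around $l^*$. It does not give the exact value of $l_0(r)$. A narrower window would require, among other things, an explicit error term in \eqref{e:order}.

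\begin{que}
What is the order of magnitude of $l_0(r)-l^*(r)$?
\end{que}

For fixed $l$, the error term in Theorem~\ref{t:main} is $o(r\sqrt{\log r})$, whereas consecutive values of $\ci(lK_r)$ differ by at most $r-1$. Our results therefore do not address the question of estimating $\ci(2K_r)-\ci(K_r)$, raised in~\cite[Question 8.1]{KNQ}.

\begin{thebibliography}{KNQ19}

\bibitem[BCE80]{BCE80} B.~Bollob\'as, P.~A. Catlin and P.~Erd\H{o}s. Hadwiger's conjecture is true for almost every graph. \emph{European J. Combin.} 1 (1980), 195--199.

\bibitem[Epp10]{Epp10} D.~Eppstein. Densities of minor-closed graph families. \emph{Electron. J. Combin.} 17 (2010), R136.

\bibitem[KNQ19]{KNQ} R.~Kapadia, S.~Norin and Y.~Qian. Asymptotic density of graphs excluding disconnected minors. arXiv:1903.03908, 2019.

\bibitem[Kos84]{Kos84} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4 (1984), 307--316.

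\bibitem[Mad68]{Mad68} W.~Mader. Homomorphies\"atze f\"ur Graphen. \emph{Math. Ann.} 178 (1968), 154--168.

\bibitem[Mad72]{Mad72} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem[MT05]{MT05} J.~S. Myers and A.~Thomason. The extremal function for noncomplete minors. \emph{Combinatorica} 25 (2005), 725--753.

\bibitem[Tho84]{Tho84} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\bibitem[Tho01]{Tho01} A.~Thomason. The extremal function for complete minors. \emph{J. Combin. Theory Ser. B} 81 (2001), 318--338.

\bibitem[Tho08]{Tho08} A.~Thomason. Disjoint unions of complete minors. \emph{Discrete Math.} 308 (2008), 4370--4377.

\bibitem[TW05]{TW05} R.~Thomas and P.~Wollan. An improved linear edge bound for graph linkages. \emph{European J. Combin.} 26 (2005), 309--324.

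\bibitem[TW19]{TW19} A.~Thomason and M.~Wales. On the extremal function for graph minors. arXiv:1907.11626, 2019.

\bibitem[Wal21]{Wal21} M.~Wales. The extremal function for structured sparse minors. arXiv:2110.08008, 2021.

\end{thebibliography}
\end{document}
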